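\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\lo}{\underline{\lambda}}
\newcommand{\hi}{\overline{\lambda}}

\begin{document}
\title{How to Guide a Search Market:\\ Tight Welfare Guarantees for Directed Search Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much welfare a matching platform can secure when it controls who meets whom but not who accepts whom. I consider the stationary search market of Immorlica, Lucier, Manshadi, and Wei (2023), who showed that some design attains one quarter of first-best welfare when partners value a match equally. I prove that the exact guarantee is one half, and that it is attained by a design computed in one pass over the pairs of types. I then let the surplus be split unequally and at random. If each side's share varies by at most a factor $\kappa$, the exact guarantee is $1/(1+\kappa)$, and approximating the best design within any constant factor below $\kappa$ is NP-hard. The method adapts an idea of Mekonnen (2025): hold reservation values fixed, so that the design problem is linear, and restore equilibrium through scalar equations.
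\end{abstract}

\newpage
\section{Introduction}\label{sec:intro}

Many matching platforms shape search without dictating its outcome. A dating service decides which profiles to display, a freelance marketplace decides which workers a client sees, and a mentoring program decides whom to introduce. In each case the platform knows the broad types of its users and controls how often those types meet. The users then learn how well they suit each other, and they match only if both prefer doing so to searching further. I call the platform's choice of meeting rates a \emph{search design}.

A platform with one user would simply show her the best options. With many users, each acceptance decision affects the others. An agent with poor prospects accepts mediocre matches and uses up partners who could have done better. An agent who occasionally meets an outstanding partner becomes selective and rejects matches that a planner would form. Better opportunities for one type can therefore destroy surplus elsewhere. What fraction of first-best welfare can a platform always secure through meeting rates alone?

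\citet{ilmw23} posed this design problem in a stationary market with finitely many types, where the two partners receive the same payoff from a match. They showed that the problem is NP-hard to approximate beyond some constant, and they constructed a design that attains one quarter of the first best. To my knowledge, one quarter has remained the best guarantee. This paper shows that the exact answer is one half.

The first set of results concerns the construction of equilibria. I start from an idea that \citet{mek25} uses to find the constrained-efficient segmentation of a search market. In his model, the buyers' reservation value equals their average payoff. Holding this number fixed makes the design problem linear, and a single scalar equation then restores equilibrium. In the present market there is one reservation value for each type, and the equations are coupled. I show that a \emph{descending clock} uncouples them. The clock visits pairs of types in decreasing order of their first-best value. Whenever it activates a pair, it freezes the reservation value of one member and leaves the other free to absorb the consequences. Each type's equilibrium condition then involves only one unknown.

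The resulting reservation values are also a certificate of efficiency. After rescaling, they are feasible prices in the dual of the planner's problem, so they bound the first best from above. Since they equal average payoffs, they also add up to equilibrium welfare.

The second set of results turns this observation into exact guarantees. With common payoffs, the clock attains half of the first best in the unique equilibrium of its design, and no larger fraction can be guaranteed by any method. With unequal payoffs, what matters is how much the division of surplus varies across meetings. If each side's share varies by at most a factor $\kappa$, the clock attains the fraction $1/(1+\kappa)$, which is again the best possible. If the partners' payoffs are independent draws from a distribution with a nondecreasing hazard rate, it attains one third.

Finally, I compare the clock with the best equilibrium design. No polynomial-time algorithm approximates that design within a constant factor below $\kappa$ unless $\mathrm{P}=\mathrm{NP}$, so the best approximation factor lies between $\kappa$ and $1+\kappa$. I do not determine it exactly. In particular, with common payoffs, I improve the factor from $4$ to $2$ but leave open whether it can be lowered further against this weaker benchmark.

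\subsection{Related Literature}

The closest work is \citet{ilmw23}. The model is theirs, except that I allow the two partners' payoffs to differ. For common payoffs, they also derive the linear program for the first best, the relation between thresholds and average payoffs, and the uniqueness of equilibrium. I reprove these facts to keep the paper self-contained. Their design loses a factor of two in reducing a first-best solution to disjoint stars, and another factor of two to incentives within each star. The clock does not start from a first-best solution, and it loses a factor of two only once. The example showing that this loss is unavoidable is an instance of what they call cannibalization. The contribution here is the matching guarantee.

\citet{mek25} studies a static market in which a planner chooses public information about sellers and homogeneous buyers direct their own search. His instrument and frictions differ from mine, and he does not consider worst-case welfare. I borrow his separation of a design problem into a linear part and a scalar consistency condition, along with his description of payoffs by a surplus-splitting rule. Other work on guiding search includes \citet{ks21} and \citet{shi23}. The underlying model of search without transfers is in the tradition of \citet{bw98} and \citet{ada03}.

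Processing pairs in decreasing order is a classical way to build stable matchings when partners agree on the value of a match \citep{almo08}, and such matchings attain half of the optimal weight \citep{adn13}. \citet{bowers22} use descending prices for a related purpose. The usual greedy rule exhausts the \emph{population} of one member of each pair. That rule fails here, because a type that has already received valuable partners rejects the later ones. The clock instead exhausts a \emph{payoff budget}. Thresholds that equal average payoffs and double as dual prices are also familiar from prophet inequalities \citep{sc84,gw19}. Lastly, \citet{blwz26} prove a sharp one-half guarantee for gains from trade in matching markets, where the friction is private information rather than search.

Section~\ref{sec:model} presents the model, and Section~\ref{sec:fb} solves the planner's problem. Section~\ref{sec:eq} defines equilibrium and develops the clock. Section~\ref{sec:eff} contains the welfare guarantees and the hardness result. The \hyperref[appendix]{Appendix} collects the proofs and treats type-specific exit rates and meeting capacities.

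\section{Model}\label{sec:model}

Time is continuous, and a continuum of agents is divided into finite sets $B$ of buyer types and $S$ of seller types. The names serve only to distinguish the sides, as there are no transfers. Let $V\coloneqq B\cup S$. A nonempty set $E$ lists the \emph{pairs} $e=\{b,s\}$, with $b\in B$ and $s\in S$, that are able to meet. Let $E_v$ be the set of pairs containing $v$.

Agents of type $v$ arrive at rate $\alpha_v>0$. An unmatched agent leaves at rate $\delta>0$ with a payoff of zero, and there is no other discounting. The timing is as follows. The platform commits to meeting rates. Agents then meet at those rates, observe the payoffs from matching, and accept or reject. If both accept, they collect these payoffs and leave. Otherwise both keep searching.

\subsection{Search designs}

A \emph{search design} $q$ specifies the rate $q_{e,v}\geq 0$ at which each agent of type $v\in e$ meets agents of the other type in $e$. Attention is limited, so
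\[
\sum_{e\in E_v}q_{e,v}\leq 1\qquad\text{for all }v\in V.
\]
Agents of the same type receive the same rates. If the stationary mass of unmatched type-$v$ agents is $n_v$, the two sides of a pair must experience the same flow of meetings:
\begin{equation}\label{eq:balance}
n_bq_{e,b}=n_sq_{e,s}\eqqcolon\gamma_e\qquad\text{for all }e=\{b,s\}\in E.
\end{equation}
A pair is \emph{active} if $\gamma_e>0$.

\subsection{Match decisions}

Each meeting in pair $e=\{b,s\}$ draws payoffs $(x_{e,b},x_{e,s})$ from a known joint distribution, independently of other meetings. The \emph{surplus} is $\theta_e\coloneqq x_{e,b}+x_{e,s}$. The following assumption holds throughout.

\begin{assumption}\label{ass:1}
Each payoff $x_{e,v}$ is integrable and has an atomless distribution.
\end{assumption}

The market has \emph{common payoffs} if $x_{e,b}=x_{e,s}$ almost surely for every pair. This is the setting of \citet{ilmw23}.

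An agent of type $v$ with reservation value $u_v\geq 0$ accepts payoffs of at least $u_v$. Given $u\in\R_+^V$, a meeting in pair $e$ leads to a match on the event
\[
A_e(u)\coloneqq\{x_{e,v}\geq u_v\text{ for both }v\in e\}.
\]
Define the match probability, the expected payoff, and the expected net gain from a meeting by
\[
p_e(u)\coloneqq\Pr(A_e(u)),\qquad
y_{e,v}(u)\coloneqq\E\big[x_{e,v}\one_{A_e(u)}\big],\qquad
h_{e,v}(u)\coloneqq y_{e,v}(u)-u_vp_e(u).
\]
Each depends only on the reservation values of the two members of $e$.

\section{First-best search design}\label{sec:fb}

Suppose first that a planner chooses both the meeting flows $\gamma\in\R_+^E$ and the matches. She forms a match in pair $e$ with a probability $\phi_e\in[0,1]$ that may depend on the realized payoffs. Stationarity requires $\alpha_v=\delta n_v+\sum_{e\in E_v}\gamma_e\E[\phi_e]$, and limited attention requires $\sum_{e\in E_v}\gamma_e\leq n_v$. Eliminating $n_v$, first-best welfare is
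\[
\FB\coloneqq\max_{\gamma,\phi}\ \sum_{e\in E}\gamma_e\E[\theta_e\phi_e]
\quad\text{s.t.}\quad
\sum_{e\in E_v}\gamma_e\big(\delta+\E[\phi_e]\big)\leq\alpha_v\ \text{ for all }v.
\]
Let the \emph{index} $\rho_e$ of pair $e$ be the unique $\rho\geq 0$ that solves
\begin{equation}\label{eq:index}
\delta\rho=\E\big[(\theta_e-\rho)^+\big].
\end{equation}

\begin{proposition}\label{prop:fb}
First-best welfare is
\[
\FB=\max\Big\{\sum_{e\in E}\rho_ez_e:\ z\in\R_+^E,\ \sum_{e\in E_v}z_e\leq\alpha_v\text{ for all }v\Big\}.
\]
In particular, $\FB\leq\sum_v\alpha_v\pi_v$ for every $\pi\in\R_+^V$ such that $\pi_b+\pi_s\geq\rho_e$ for all $e=\{b,s\}\in E$.
\end{proposition}

The variable $z_e$ is the flow of arrivals of each type that pair $e$ uses up, either through matches or through exits while waiting. The index is the largest surplus that one unit of this flow can produce.

\section{Search Equilibrium}\label{sec:eq}

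Now let agents decide for themselves which matches to accept.

\begin{definition}\label{def:eq}
A search equilibrium of a design $q$ consists of masses $n\in\R_{++}^V$ and reservation values $u\in\R_+^V$ that satisfy \eqref{eq:balance} and, for all $v\in V$,
\begin{enumerate}[$(a)$]
\item $\delta u_v=\sum_{e\in E_v}q_{e,v}h_{e,v}(u)$, and
\item $\alpha_v=n_v\big(\delta+\sum_{e\in E_v}q_{e,v}p_e(u)\big)$.
\end{enumerate}
\end{definition}

Condition $(a)$ is the Bellman equation, which makes $u_v$ the value of continued search. Condition $(b)$ equates inflows and outflows. A design is \emph{feasible} if it has a search equilibrium. Equilibrium welfare is the flow of surplus
\[
W\coloneqq\sum_{e\in E}\gamma_e\E\big[\theta_e\one_{A_e(u)}\big].
\]
Let $\SB$ be the supremum of $W$ over feasible designs and their equilibria. Since the planner can imitate any equilibrium, $\SB\leq\FB$.

\begin{proposition}\label{prop:linear}
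Flows $\gamma\in\R_+^E$ and reservation values $u\in\R_+^V$ arise in a search equilibrium of some design if and only if, for all $v\in V$,
\begin{align}
\sum_{e\in E_v}\gamma_ey_{e,v}(u)&=\alpha_vu_v,\tag{R}\label{eq:R}\\
\sum_{e\in E_v}\gamma_e\big(\delta+p_e(u)\big)&\leq\alpha_v.\tag{C}\label{eq:C}
\end{align}
In that case, $W=\sum_v\alpha_vu_v$. Furthermore, \eqref{eq:R} implies \eqref{eq:C} if $h_{e,v}(u)\geq\delta u_v$ and $y_{e,v}(u)>0$ for every active pair $e$ and both $v\in e$.
\end{proposition}

Equation \eqref{eq:R} says that each type's reservation value equals its average payoff. It is the counterpart of the rational expectations condition in \citet{mek25}, and as in his model, the constraints are linear once $u$ is held fixed. It helps to read $\alpha_vu_v$ as a payoff budget that the platform must fill exactly. The last claim in the proposition lets the platform ignore attention altogether, provided that each active pair would on its own justify the reservation values of both members.

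To keep track of this requirement, I measure reservation values on the scale of the indices. Given factors $\ell\in\R_{++}^V$, write $u_v=\ell_vt_v$ and call $t_v$ the \emph{level} of type $v$.

\begin{definition}\label{def:safe}
The factors $\ell$ are safe if $h_{e,v}(\rho_e\ell)\geq\delta\rho_e\ell_v$ for every pair $e$ with $\rho_e>0$ and both $v\in e$.
\end{definition}

With safe factors, a pair satisfies the requirement whenever the levels of both members are at most its index. The task is to fill every budget using only such pairs, while raising at least one level in every pair up to the index.

The descending clock does this as follows. A type is \emph{open} until its level is fixed, and \emph{closed} afterwards. Some types $c$ are closed as the \emph{child} of an open type $v$. Such a child has a \emph{link} $e(c)=\{c,v\}$, the level $t_c=\rho_{e(c)}$, and a \emph{claim} $R_c\geq 0$, which is the payoff flow it must receive from its link. If $v$ ends at level $t\leq t_c$, honoring this claim gives $v$ the payoff flow $R_cr_c(t)$, where
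\[
r_c(t)\coloneqq\frac{y_{e(c),v}(u)}{y_{e(c),c}(u)}\qquad\text{at }(u_c,u_v)=(\ell_ct_c,\ell_vt).
\]
If $C_v$ is the current set of children of $v$, the unfilled part of its budget at level $t$ is
\[
D_v(t)\coloneqq\alpha_v\ell_vt-\sum_{c\in C_v}R_cr_c(t).
\]
Initially, every type is open, has no children, and has the \emph{ceiling} $\bar t_v=\max_e\rho_e$.

\begin{enumerate}[\textbf{Step \arabic*.},leftmargin=*]
\item Visit the pairs with $\rho_e>0$ in order of decreasing index, breaking ties arbitrarily. At pair $e$:
\begin{enumerate}[$(a)$]
\item For each open $v\in e$, if $D_v(\rho_e)<0$, close $v$ at a root $t_v\in[\rho_e,\bar t_v]$ of $D_v$. Otherwise, set $\bar t_v=\rho_e$.
\item If both members are still open, let $c$ be a member with the smaller value of $D_c(\rho_e)/y_{e,c}(\rho_e\ell)$. Close $c$ as a child of the other member, with $e(c)=e$, $t_c=\rho_e$, and $R_c=D_c(\rho_e)$.
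\end{enumerate}
\item Close each remaining open type $v$ at a root $t_v\in[0,\bar t_v]$ of $D_v$.
\item Set $u_v=\ell_vt_v$ for all $v$. Set $\gamma_{e(c)}=R_c/y_{e(c),c}(u)$ for each child $c$, and set all other flows to zero.
\end{enumerate}

\begin{proposition}\label{prop:clock}
Suppose $\ell$ is safe. The descending clock is well defined, and its output $(\gamma,u)$ arises in a search equilibrium. The active pairs form a forest, and
\[
\max_{v\in e}\frac{u_v}{\ell_v}\geq\rho_e\qquad\text{for all }e\in E,
\]
with equality if $e$ is active. Consequently,
\begin{equation}\label{eq:certificate}
\FB\leq\sum_{v\in V}\frac{\alpha_vu_v}{\ell_v}.
\end{equation}
Given the indices, the clock uses $O(|E||V|)$ arithmetic operations and evaluations of the functions $y_{e,v}$, and it solves at most $|V|$ equations in one unknown.
\end{proposition}

The clock promises each child a payoff flow rather than a meeting flow. When the parent's level later falls, different matches are accepted, and the meeting flow on the link adjusts so that the child's payoff stays the same. The change therefore does not travel further down the forest. This is why no multidimensional fixed point is needed.\footnote{Each root is bracketed by a sign change of a continuous function, so it can be approximated by bisection, as can the indices. An error in the root $t_v$ leaves \eqref{eq:R} exact for every type other than $v$.}

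\section{Efficiency of Search Equilibrium}\label{sec:eff}

\subsection{Common payoffs}

The first application gives the exact guarantee for the model of \citet{ilmw23}.

\begin{proposition}\label{prop:half}
Suppose payoffs are common.
\begin{enumerate}[$(i)$]
\item The factors $\ell_v=1/2$ are safe. The resulting design has a unique search equilibrium, and its welfare satisfies $W\geq\FB/2$. Given the indices, the design is computed with $O(|V|+|E|\log|E|)$ arithmetic operations and one evaluation of $p_e$ and $y_{e,v}$ per active pair.
\item For every $\zeta>1/2$, there is a market with three types in which $\SB<\zeta\,\FB$.
\end{enumerate}
\end{proposition}

In this case $r_c\equiv 1$, and the clock reduces to a simple rule. Visit the pairs by decreasing index, and give each pair as much payoff flow as possible without lifting either member's average payoff above $\rho_e/2$. Skip the pair if one of the averages is already that high. At the end, every pair has a member with $2u_v\geq\rho_e$. The vector $2u$ is therefore feasible for the planner's dual, where it has the value $2W$.

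The loss in part $(ii)$ arises when a buyer type has a scarce, outstanding partner and a plentiful, modest one. The planner obtains equal surplus from the two. In equilibrium, however, the outstanding matches alone fill the largest payoff budget at which modest partners are still accepted.

\subsection{Unequal splits}

I next allow the division of surplus to vary across pairs and across meetings.

\begin{assumption}\label{ass:2}
There are constants $0<\lo\leq\hi<1$ such that, for every pair $e=\{b,s\}$, the payoffs are $x_{e,b}=\lambda_e\theta_e$ and $x_{e,s}=(1-\lambda_e)\theta_e$ for a random share $\lambda_e\in[\lo,\hi]$.
\end{assumption}

The share may be correlated with the surplus in any way. The largest factor by which either side's share can vary is
\[
\kappa\coloneqq\max\left\{\frac{\hi}{\lo},\ \frac{1-\lo}{1-\hi}\right\}.
\]

\begin{proposition}\label{prop:kappa}
Fix $0<\lo\leq\hi<1$.
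\begin{enumerate}[$(i)$]
\item Under Assumption~\ref{ass:2}, the factors $\ell_b=\lo$ for buyers and $\ell_s=1-\hi$ for sellers are safe, and the clock's equilibrium satisfies $W\geq\FB/(1+\kappa)$.
\item For every $\zeta>1/(1+\kappa)$, there is a market with three types that satisfies Assumption~\ref{ass:2} and has $\SB<\zeta\,\FB$.
\end{enumerate}
\end{proposition}

A constant split has $\kappa=1$, so the guarantee is one half however unequal that split is. Variation in the split is more harmful. It lets a buyer prefer a match with little surplus to one with much, and a seller with poor prospects will not veto his choice. Without common payoffs, the Bellman equations can have several solutions \citep{bw98}, and the guarantees refer to the equilibrium that the clock constructs.

Independent tastes need not satisfy Assumption~\ref{ass:2}, since one partner may value a match arbitrarily more than the other. The clock still applies.

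\begin{proposition}\label{prop:iid}
Suppose that, for each pair $e$, the two payoffs are nonnegative, independent, and identically distributed, with a log-concave survival function that may depend on $e$. Then the factors $\ell_v=1/3$ are safe, and the clock's equilibrium satisfies $W\geq\FB/3$.
\end{proposition}

This covers uniform and exponential tastes. I do not know whether one third is tight for this class.

\subsection{Constrained-efficient search design}

Proposition~\ref{prop:kappa} rules out a better guarantee relative to the first best. One might still hope to come much closer to $\SB$, which already accounts for incentives. The next result shows that there is little room to do so when $\kappa$ is large.

\begin{proposition}\label{prop:hard}
Fix rational numbers $0<\lo<\hi<1$ and a constant $1\leq\chi<\kappa$. It is NP-hard to approximate $\SB$ within the factor $\chi$ in markets that satisfy Assumption~\ref{ass:2}. This holds even if all pairs have the same payoff distribution, which is a mixture of uniform distributions on two line segments.
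\end{proposition}

The difficulty is a complementarity. A seller type rejects low-surplus matches only if its reservation value is high, and this may require nearly all arrivals of several buyer types at once. Choosing which sellers to make selective is then a packing problem. Since $\kappa$ can be arbitrarily large, no constant-factor approximation exists for unrestricted payoffs unless $\mathrm{P}=\mathrm{NP}$.

\newpage
\appendix
\section{Appendix}\label{appendix}
\subsection{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:fb}]
The right side of \eqref{eq:index} is finite, continuous, nonnegative, and nonincreasing in $\rho$, so $\rho_e$ exists and is unique. For any matching rule $\phi_e$,
\begin{equation}\label{eq:ratio}
\E[\theta_e\phi_e]\leq\rho_e\E[\phi_e]+\E\big[(\theta_e-\rho_e)^+\big]=\rho_e\big(\delta+\E[\phi_e]\big),
\end{equation}
with equality for $\phi_e=\one_{\{\theta_e\geq\rho_e\}}$. The substitution $z_e=\gamma_e(\delta+\E[\phi_e])$ gives the linear program. For any feasible $z$ and any $\pi$ as in the statement,
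\[
\sum_e\rho_ez_e\leq\sum_v\pi_v\sum_{e\in E_v}z_e\leq\sum_v\alpha_v\pi_v.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
(\emph{Only-if direction}): Multiply condition $(a)$ of Definition~\ref{def:eq} by $n_v$ and use \eqref{eq:balance} to obtain
\begin{equation}\label{eq:bellman}
u_v\Big(\delta n_v+\sum_{e\in E_v}\gamma_ep_e(u)\Big)=\sum_{e\in E_v}\gamma_ey_{e,v}(u).
\end{equation}
By condition $(b)$, the term in parentheses equals $\alpha_v$, which gives \eqref{eq:R}. Limited attention gives $\sum_{e\in E_v}\gamma_e\leq n_v$. Together with $(b)$, this yields \eqref{eq:C}.

(\emph{If direction}): Set $n_v\coloneqq\big(\alpha_v-\sum_{e\in E_v}\gamma_ep_e(u)\big)/\delta$. By \eqref{eq:C}, $n_v\geq\sum_{e\in E_v}\gamma_e$. If this sum is zero, then $n_v=\alpha_v/\delta$, so $n_v>0$ in all cases. The rates $q_{e,v}\coloneqq\gamma_e/n_v$ form a design and satisfy \eqref{eq:balance} and $(b)$. Equation \eqref{eq:R} now reads as \eqref{eq:bellman}, and dividing by $n_v$ gives $(a)$.

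Summing \eqref{eq:R} over types gives $W=\sum_v\alpha_vu_v$. For the last claim, note that $h_{e,v}(u)\geq\delta u_v$ is equivalent to $y_{e,v}(u)\geq u_v(\delta+p_e(u))$. If $u_v>0$, then
\[
\sum_{e\in E_v}\gamma_e\big(\delta+p_e(u)\big)\leq\frac{1}{u_v}\sum_{e\in E_v}\gamma_ey_{e,v}(u)=\alpha_v.
\]
If $u_v=0$, then \eqref{eq:R} and the positivity of $y_{e,v}(u)$ on active pairs imply that $v$ belongs to no active pair. Hence \eqref{eq:C} holds in both cases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clock}]
I first record what safety implies below the index.

\begin{lemma}\label{lem:safe}
The functions $p_e$, $y_{e,v}$, and $h_{e,v}$ are continuous. If $\ell$ is safe, $\rho_e>0$, and $0\leq u_w\leq\ell_w\rho_e$ for both $w\in e$, then for both $v\in e$,
\[
h_{e,v}(u)\geq\delta u_v\qquad\text{and}\qquad y_{e,v}(u)>0.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
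If $u^k\to u$, then $\one_{A_e(u^k)}\to\one_{A_e(u)}$ unless $x_{e,w}=u_w$ for some $w\in e$. This exception has probability zero, so dominated convergence gives continuity. For $e=\{v,w\}$,
\[
h_{e,v}(u)=\E\big[(x_{e,v}-u_v)^+\one_{\{x_{e,w}\geq u_w\}}\big]
\]
is nonincreasing in both reservation values. Therefore
\[
y_{e,v}(u)\geq h_{e,v}(u)\geq h_{e,v}(\rho_e\ell)\geq\delta\rho_e\ell_v,
\]
and the last term is positive and at least $\delta u_v$.
\end{proof}

\emph{The clock is well defined.} I claim that throughout the procedure, each open type $v$ satisfies:
\begin{enumerate}[(I1)]
\item $\bar t_v$ is at least the index of the current pair and of every later pair;
\item $\bar t_v\leq t_c$ and $R_c\geq 0$ for all $c\in C_v$;
\item $D_v(\bar t_v)\geq 0$.
\end{enumerate}
By (I2) and Lemma~\ref{lem:safe}, each $r_c$ is positive and continuous on $[0,\bar t_v]$. Thus $D_v$ is continuous on this interval, and $D_v(0)\leq 0$.

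The three properties hold initially. In Step 1$(a)$, $\rho_e\leq\bar t_v$ by (I1). If $D_v(\rho_e)<0$, then (I3) and the intermediate value theorem provide the required root. Otherwise, lowering the ceiling to $\rho_e$ preserves all three properties.

In Step 1$(b)$, both members have the ceiling $\rho_e$, so $R_c=D_c(\rho_e)\geq 0$, and (I1) and (I2) are preserved. Adding $c$ to the children of the other member $v$ changes $D_v(\rho_e)$ to
\[
D_v(\rho_e)-D_c(\rho_e)\,\frac{y_{e,v}(\rho_e\ell)}{y_{e,c}(\rho_e\ell)},
\]
which is nonnegative by the choice of $c$. This preserves (I3) and proves the claim. The roots in Step 2 exist because $D_v(0)\leq 0\leq D_v(\bar t_v)$.

\emph{Levels.} Ceilings never rise, and each type is closed at a level no higher than its ceiling. Hence, if $c$ is a child of $v$, then $t_v\leq t_c=\rho_{e(c)}$. The flows in Step 3 are therefore well defined by Lemma~\ref{lem:safe}, and $\max_{v\in e}t_v=\rho_e$ for every active pair.

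Now take any pair $e$ with $\rho_e>0$. Once the clock has visited $e$, at least one member is closed. That member was closed during the visit to $e$ or to an earlier pair, at a level no lower than the index of that pair. Thus $\max_{v\in e}t_v\geq\rho_e$. The same inequality is trivial if $\rho_e=0$. Proposition~\ref{prop:fb} with $\pi=t$ gives \eqref{eq:certificate}.

\emph{Equilibrium.} The set $C_v$, and hence the function $D_v$, does not change after $v$ is closed. The links of its children give $v$ the payoff flow
\[
\sum_{c\in C_v}\gamma_{e(c)}y_{e(c),v}(u)=\sum_{c\in C_v}R_cr_c(t_v)=\alpha_vu_v-D_v(t_v).
\]
If $v$ is not itself a child, then $D_v(t_v)=0$ and $v$ has no other active pair. If $v$ is a child, its own link adds exactly $R_v=D_v(t_v)$. In both cases \eqref{eq:R} holds. By Lemma~\ref{lem:safe} and the last claim of Proposition~\ref{prop:linear}, so does \eqref{eq:C}.

\emph{Structure and running time.} Every link joins a child to a type that is closed later. In a cycle of links, the type closed first would be the child in two links, which is impossible. The links therefore form a forest. Finally, the clock sorts the pairs, evaluates at most two sums of at most $|V|$ terms at each pair, and finds at most one root for each type.
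\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
Write $x_e=\theta_e/2$ for the common payoff.

\emph{Part $(i)$.} With $\ell_v=1/2$, equation \eqref{eq:index} gives
\[
h_{e,v}(\rho_e\ell)=\E\big[(x_e-\rho_e/2)^+\big]=\delta\rho_e/2,
\]
so the factors are safe. By \eqref{eq:certificate}, $\FB\leq 2\sum_v\alpha_vu_v=2W$.

Since $r_c\equiv 1$, we have $D_v(t)=\alpha_vt/2-\sum_{c\in C_v}R_c$. Keeping a running sum of claims makes each visit and each root a constant number of arithmetic operations. Step 1$(b)$ only compares the two values $D_v(\rho_e)$, because its denominators coincide. The functions $y_{e,v}$ and $p_e$ are needed only at the end, to recover flows and rates on the active pairs. This gives the running time.

For uniqueness, suppose $u\neq u'$ both satisfy condition $(a)$ of Definition~\ref{def:eq} under the same design. Among the types at which they differ, choose $v$ to maximize $\max\{u_v,u_v'\}$, and suppose without loss that $u_v>u_v'$. Every other type $w$ has either $u_w'=u_w$ or $u_w'\leq u_v$. Hence $\max\{u_v',u_w'\}\leq\max\{u_v,u_w\}$, so $A_e(u)\subseteq A_e(u')$ for all $e\in E_v$. It follows that $h_{e,v}(u')\geq h_{e,v}(u)$ for all $e\in E_v$. Condition $(a)$ then gives $u_v'\geq u_v$, a contradiction. Given $u$, condition $(b)$ determines $n$.

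\emph{Part $(ii)$.} Fix $\epsilon\in(0,1)$ and let $\delta=\epsilon$. There is one buyer type $b$ and there are two seller types $s$ and $s'$, with $\alpha_b=\alpha_s=1$ and $\alpha_{s'}=\epsilon$. The common payoff is uniform on $[1,1+\epsilon]$ in pair $\{b,s\}$ and uniform on $[1/\epsilon,1/\epsilon+1]$ in pair $\{b,s'\}$.

Taking $\phi_e\equiv 1$ in \eqref{eq:ratio} shows that the two indices are at least $2/(1+\epsilon)$ and $2/(\epsilon(1+\epsilon))$. Assigning $z=1-\epsilon$ to the first pair and $z=\epsilon$ to the second gives $\FB\geq 2(2-\epsilon)/(1+\epsilon)$.

If $u_b>1+\epsilon$ in some equilibrium, then $b$ matches only with $s'$. By \eqref{eq:C}, the flow of these matches is at most $\epsilon$, so \eqref{eq:R} gives $u_b\leq\epsilon(1/\epsilon+1)=1+\epsilon$, a contradiction. The two sides receive equal payoffs, so $W=2u_b\leq 2(1+\epsilon)$ in every equilibrium. The resulting upper bound on $\SB/\FB$ tends to $1/2$ as $\epsilon\to 0$.
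\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kappa}]
\emph{Part $(i)$.} On the event $\{\theta_e\geq\rho_e\}$, both members receive $x_{e,v}\geq\ell_v\theta_e\geq\ell_v\rho_e$. Hence
\[
h_{e,v}(\rho_e\ell)\geq\ell_v\E\big[(\theta_e-\rho_e)^+\big]=\delta\rho_e\ell_v,
\]
so the factors are safe. Every accepted match has nonnegative surplus, of which the buyer receives a share in $[\lo,\hi]$. By \eqref{eq:R}, there is thus a number $\sigma\in[\lo,\hi]$ with $\sum_{b}\alpha_bu_b=\sigma W$ and $\sum_{s}\alpha_su_s=(1-\sigma)W$. Inequality \eqref{eq:certificate} becomes
\begin{equation}\label{eq:sigma}
\FB\leq\left(\frac{\sigma}{\lo}+\frac{1-\sigma}{1-\hi}\right)W\leq(1+\kappa)W.
\end{equation}
The last step holds because the coefficient is affine in $\sigma$, equals $1+(1-\lo)/(1-\hi)$ at $\sigma=\lo$, and equals $1+\hi/\lo$ at $\sigma=\hi$.

\emph{Part $(ii)$.} Exchanging the names of the two sides if necessary, assume $\kappa=\hi/\lo$. Fix $\epsilon\in(0,1/2)$ and let $\delta=\epsilon^2/2$. Call $e=\{b,s\}$ a \emph{test pair} if its meetings are distributed as follows:
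\begin{itemize}
\item With probability $\epsilon$, the meeting is \emph{good}: $\lambda_e=\lo$, and $x_{e,b}$ is uniform on $[1,1+\epsilon]$.
\item Otherwise, it is \emph{ordinary}: $\lambda_e=\hi$, and $x_{e,b}$ is uniform on $[1+\epsilon,1+2\epsilon]$.
\end{itemize}
The seller receives $k_1x_{e,b}$ in a good meeting and $k_0x_{e,b}$ in an ordinary one, where
\[
k_1\coloneqq\frac{1-\lo}{\lo}\ \geq\ k_0\coloneqq\frac{1-\hi}{\hi}.
\]
The choice of $\delta$ ensures that
\begin{equation}\label{eq:good}
\E\big[x_{e,b}\one_{\text{good}}\big]=\epsilon(1+\epsilon/2)=\delta+\epsilon.
\end{equation}

\begin{lemma}\label{lem:test}
If $\{b,s\}$ is a test pair and $u_s\leq k_0(1+\epsilon)$, then at most a fraction $\epsilon$ of its matches come from good meetings.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
If $u_b\geq 1+\epsilon$, the buyer rejects almost every good meeting. Otherwise, both sides accept every ordinary meeting. Ordinary matches then have probability $1-\epsilon$, while good matches have probability at most $\epsilon$.
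\end{proof}

Consider types $b$, $s$, and $s'$ with $\alpha_b=1$, $\alpha_s=2k_1/k_0$, and $\alpha_{s'}=\epsilon$. Let $\{b,s\}$ be a test pair. In pair $\{b,s'\}$, let the buyer's share be $\hi$ and his payoff be uniform on $[1/\epsilon,1/\epsilon+1]$.

By \eqref{eq:ratio} with $\phi_e=\one_{\text{good}}$ and by \eqref{eq:good}, the index of $\{b,s\}$ is at least $1/\lo$. By \eqref{eq:ratio} with $\phi_e\equiv 1$, the index of $\{b,s'\}$ is at least $1/(\epsilon\hi(1+\delta))$. Assigning $z=1-\epsilon$ and $z=\epsilon$ to the two pairs gives
\[
\FB\geq\frac{1-\epsilon}{\lo}+\frac{1}{(1+\delta)\hi}.
\]

Now take any equilibrium. If $u_b>1+2\epsilon$, then $b$ matches only with $s'$, and \eqref{eq:R} gives $u_b\leq 1+\epsilon$, a contradiction. Thus $u_b\leq 1+2\epsilon$. The total flow of matches is at most $\alpha_b=1$, and $s$ receives at most $2k_1$ per match, so $u_s\leq 2k_1/\alpha_s=k_0$. By Lemma~\ref{lem:test}, good matches have a flow of at most $\epsilon$, and each yields a surplus of at most $(1+\epsilon)/\lo$. In all other matches the buyer's share is $\hi$, so their total surplus is at most $\alpha_bu_b/\hi$. Therefore
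\[
\SB\leq\frac{1+2\epsilon}{\hi}+\frac{\epsilon(1+\epsilon)}{\lo}.
\]
As $\epsilon\to 0$, the resulting upper bound on $\SB/\FB$ tends to $1/(1+\hi/\lo)=1/(1+\kappa)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iid}]
Fix a pair $e$ with $\rho_e>0$. Let $x$ and $x'$ be its payoffs and $G$ their survival function, so that $G(0)=1$. Set $a\coloneqq\rho_e/3$ and $M\coloneqq\E[(x-a)^+]$. We have $G(a)>0$, since otherwise $\theta_e\leq 2a$ almost surely and \eqref{eq:index} would give $\rho_e=0$. By independence, $h_{e,v}(\rho_e\ell)=G(a)M$ for both members.

I bound $\E[(x+x'-3a)^+]$ by cases. The event that both payoffs are below $a$ contributes nothing. When both are at least $a$, the integrand is at most $(x-a)+(x'-a)$, so this event contributes at most $2G(a)M$.

For the remaining cases, log-concavity and $G(0)=1$ give $G(w+w')\leq G(w)G(w')$ for $w,w'\geq 0$. Log-concavity also gives $G(w)G(2a-w)\leq G(a)^2$ for $w\in[0,a]$. Conditional on $x'=w<a$, therefore,
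\[
\E\big[(x+w-3a)^+\big]=\int_0^\infty G(3a-w+\omega)\,d\omega\leq G(2a-w)M\leq\frac{G(a)^2M}{G(w)}.
\]
Since $G(x')$ is uniform on $[0,1]$, we have $\E[\one_{\{x'<a\}}/G(x')]=\ln(1/G(a))$. The event $\{x'<a\}$ thus contributes at most $G(a)^2\ln(1/G(a))M\leq\exp(-1)G(a)M$. The same bound holds for $\{x<a\}$. Altogether,
\[
3\delta a=\delta\rho_e=\E\big[(x+x'-3a)^+\big]\leq\big(2+2\exp(-1)\big)G(a)M\leq 3h_{e,v}(\rho_e\ell).
\]
The factors are safe, and \eqref{eq:certificate} gives $\FB\leq 3W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
I use the hardness of bounded-degree label cover. It follows from the PCP theorem \citep{almss98} and parallel repetition \citep{raz98}, applied to formulas with boundedly many occurrences of each variable as in \citet{feige98}. The statement is as follows.

\begin{quote}
For every $\xi>0$ there are integers $\Delta$ and $K$ for which the following problem is NP-hard. The input is a loopless multigraph with edge set $F$ and all degrees between $1$ and $\Delta$, together with a relation $\Pi_f\subseteq[K]\times[K]$ for each edge $f$. A labeling of the vertices by $[K]=\{1,\dots,K\}$ satisfies $f$ if the labels of its ordered endpoints lie in $\Pi_f$. One must distinguish the case in which some labeling satisfies all edges from the case in which every labeling satisfies at most $\xi|F|$ edges.
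\end{quote}

As before, assume $\kappa=\hi/\lo$. Here $k_1>k_0$. First choose $\xi$, and then a rational $\epsilon>0$, so small that
\begin{equation}\label{eq:params}
\epsilon\leq\frac{\Delta^{1-K}}{8},\qquad k_0(1+2\epsilon)\leq k_1,\qquad
\frac{\kappa}{(1+2\epsilon)\big(1+(\xi+\epsilon)\kappa\big)}>\chi.
\end{equation}
Let $\delta=\epsilon^2/2$.

\emph{The market.} The buyer types form a partition system of the kind used by \citet{feige98}. For each vertex $i$, let $F_i$ be the set of its edges. Create a separate buyer type for each function $b:[K]\to F_i$, with arrival rate $\alpha_b=|F_i|^{1-K}\geq\Delta^{1-K}$. For $f\in F_i$ and $j\in[K]$, let $T(i,f,j)$ be the set of buyer types at $i$ with $b(j)=f$. These sets have three properties:
\begin{itemize}
\item The total arrival rate of each $T(i,f,j)$ is $1$.
\item For a fixed label $j$, the sets $T(i,f,j)$ with $f\in F_i$ partition the buyer types at $i$.
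\item If $j\neq j'$, then $T(i,f,j)$ and $T(i,f',j')$ intersect for all $f,f'\in F_i$.
\end{itemize}
The total arrival rate of buyers is $\Omega\coloneqq\sum_i|F_i|=2|F|$.

For each edge $f$ with endpoints $(i,i')$ and each $(j,j')\in\Pi_f$, create a seller type $s=(f,j,j')$ with
\[
\alpha_s\coloneqq\frac{2k_1}{k_0(1+2\epsilon)}\geq 2.
\]
This type forms a test pair with each buyer type in $B_s\coloneqq T(i,f,j)\cup T(i',f,j')$, and there are no other pairs. Note that $\sum_{b\in B_s}\alpha_b=2$. Since $\Delta$, $K$, and $\epsilon$ are constants, the construction takes polynomial time.

\emph{Suppose some labeling satisfies all edges.} For each edge, select the seller type that agrees with this labeling. The sets $B_s$ of the selected types partition $B$. Set $u_b=1$ for all buyers. For each selected $s$, set $u_s=k_0(1+2\epsilon)$ and $\gamma_{\{b,s\}}=\alpha_b/(\delta+\epsilon)$ for all $b\in B_s$. Set all other flows and reservation values to zero.

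In an active pair, good meetings are accepted and almost all ordinary meetings are rejected. By \eqref{eq:good},
\[
p_e(u)=\epsilon,\qquad y_{e,b}(u)=\delta+\epsilon,\qquad y_{e,s}(u)=k_1(\delta+\epsilon).
\]
Each buyer type receives the payoff flow $\alpha_b=\alpha_bu_b$, and each selected seller type receives $2k_1=\alpha_su_s$. Thus \eqref{eq:R} holds. The left side of \eqref{eq:C} equals $\alpha_b$ for a buyer type and $2\leq\alpha_s$ for a selected seller type. By Proposition~\ref{prop:linear},
\[
\SB\geq(1+k_1)\Omega=\Omega/\lo.
\]

\emph{Suppose every labeling satisfies at most $\xi|F|$ edges.} Take any equilibrium, and let $m_{bs}$ be the flow of matches between $b$ and $s$. By \eqref{eq:C}, $\sum_sm_{bs}\leq\alpha_b$. Call $s$ \emph{selective} if $u_s>k_0(1+\epsilon)$. A seller receives at most $k_1(1+\epsilon)$ per match, so for a selective $s$, equation \eqref{eq:R} gives
\[
\sum_{b\in B_s}m_{bs}\geq\frac{\alpha_su_s}{k_1(1+\epsilon)}>\frac{2}{1+2\epsilon}\geq 2-4\epsilon.
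\]
The nonnegative numbers $\alpha_b-m_{bs}$ with $b\in B_s$ therefore sum to less than $4\epsilon$. By \eqref{eq:params}, $4\epsilon\leq\alpha_b/2$, so $m_{bs}>\alpha_b/2$ for all $b\in B_s$. It follows that the sets $B_s$ of distinct selective types are disjoint.

By the third property above, all selective types that involve a given vertex assign it the same label. They thus agree with a single labeling, and they correspond to distinct edges that this labeling satisfies. Hence there are at most $\xi|F|$ selective types, and their total flow of matches is at most $2\xi|F|=\xi\Omega$.

The other seller types have a total flow of matches of at most $\Omega$. By Lemma~\ref{lem:test}, at most $\epsilon\Omega$ of this flow comes from good meetings. An ordinary match yields a surplus of at most $(1+2\epsilon)/\hi$, and no match yields more than $(1+2\epsilon)/\lo$. Consequently,
\[
\SB\leq(1+2\epsilon)\,\Omega\left(\frac{1}{\hi}+\frac{\xi+\epsilon}{\lo}\right).
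\]
By \eqref{eq:params}, the bounds in the two cases differ by a factor greater than $\chi$.
\end{proof}

\subsection{General exit rates and meeting capacities}

This section shows that the guarantees $1/2$ and $1/(1+\kappa)$ do not depend on all types being equally patient or equally attentive. The argument uses a fixed-point theorem, so it establishes existence without giving an efficient algorithm.

Suppose type $v$ leaves at rate $\delta_v>0$ and can meet partners at a total rate of at most $\mu_v>0$. Let $d_v\coloneqq\delta_v/\mu_v$. The stationary mass is now $n_v=\big(\alpha_v-\sum_{e\in E_v}\gamma_ep_e(u)\big)/\delta_v$, and attention requires $\sum_{e\in E_v}\gamma_e\leq\mu_vn_v$. The proof of Proposition~\ref{prop:linear} therefore shows that equilibria are characterized by \eqref{eq:R} together with
\begin{equation}\tag{C$'$}\label{eq:C2}
\sum_{e\in E_v}\gamma_e\big(d_v+p_e(u)\big)\leq\alpha_v\qquad\text{for all }v.
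\end{equation}
Its last claim also holds with $d_v$ in place of $\delta$. The planner faces \eqref{eq:C2} with $\E[\phi_e]$ in place of $p_e(u)$.

\begin{proposition}\label{prop:general}
Under Assumption~\ref{ass:2}, with arbitrary exit rates and meeting capacities, some search equilibrium satisfies $W\geq\FB/(1+\kappa)$. In particular, $W\geq\FB/2$ is attainable with common payoffs.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Let $g_e(u)\coloneqq\min_{v\in e}\{h_{e,v}(u)-d_vu_v\}$. Choose constants
\[
U>\max_{e,\,v\in e}\frac{\E[x_{e,v}^+]}{d_v}\qquad\text{and}\qquad\Gamma>\max_v\frac{\alpha_v}{d_v}.
\]
Map each $(\gamma,u)\in[0,\Gamma]^E\times[0,U]^V$ to the set of all $(\gamma',u')$ such that $\gamma_e'$ maximizes $\gamma_e'g_e(u)$ over $[0,\Gamma]$ and
\[
u_v'=\min\Big\{U,\ \frac{1}{\alpha_v}\sum_{e\in E_v}\gamma_ey_{e,v}(u)\Big\}.
\]
This correspondence has nonempty convex values, and its graph is closed by the continuity in Lemma~\ref{lem:safe}. By Kakutani's theorem it has a fixed point $(\gamma,u)$.

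If $u_v=U$, then $g_e(u)<0$ and $\gamma_e=0$ for all $e\in E_v$. This forces $u_v=0$, a contradiction. Hence $u_v<U$ for all $v$, and \eqref{eq:R} holds. Reset $\gamma_e$ to zero on every pair with $p_e(u)=0$, which does not affect \eqref{eq:R}. Every remaining active pair has $g_e(u)\geq 0$ and $p_e(u)>0$. Since payoffs are atomless, it also has $y_{e,v}(u)>0$ for both members. Thus \eqref{eq:C2} holds, and $(\gamma,u)$ arises in an equilibrium.

If $g_e(u)>0$ for some pair, then $p_e(u)>0$ and $\gamma_e=\Gamma$, which violates \eqref{eq:C2}. Every pair $e=\{b,s\}$ therefore has a member $v$ with $h_{e,v}(u)\leq d_vu_v$.

Take $\ell$ as in Proposition~\ref{prop:kappa}, and let $\pi_w\coloneqq u_w/\ell_w$ for every type $w$. On the event $\{\theta_e\geq\pi_b+\pi_s\}$, both members accept, and $x_{e,v}-u_v\geq\ell_v(\theta_e-\pi_b-\pi_s)$. Hence
\[
\E\big[(\theta_e-\pi_b-\pi_s)^+\big]\leq\frac{h_{e,v}(u)}{\ell_v}\leq d_v\pi_v\leq d_b\pi_b+d_s\pi_s.
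\]
Every matching rule $\phi_e$ consequently satisfies
\[
\E[\theta_e\phi_e]\leq\sum_{w\in e}\pi_w\big(d_w+\E[\phi_e]\big).
\]
Multiplying by the planner's flows and summing over pairs gives $\FB\leq\sum_w\alpha_w\pi_w$. This is \eqref{eq:certificate}, and the result follows as in \eqref{eq:sigma}.
\end{proof}

\newpage
\end{document}
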